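\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\x}{\mathbf x}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[CF-Nil models and two-dimensional averages]{CF-Nil models and two-dimensional ergodic averages via correlation sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

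\begin{abstract}
Ouyang and Wu showed that every ergodic system $(X,\X,\mu,T)$ has a model whose space of arithmetic progressions is CF-Nil($\infty$). They deduced that
\[
\frac1{N^2}\sum_{m,n=0}^{N-1}\psi(m,n)\prod_{j=1}^d f_j(T^{m+jn}x)
\]
converges almost everywhere when $\psi$ is a nilsequence and the $f_j$ are bounded. We derive both theorems from one short lemma on joinings, without the Host--Kra structure theorem, uniformity seminorms or van der Corput's inequality. For the convergence theorem, the only ergodic theorem needed is Birkhoff's.
\end{abstract}

\maketitle

\section{Introduction}

In this note a \emph{topological dynamical system} (t.d.s.) is a compact metric space on which $\ZZ$ or $\ZZ^2$ acts by homeomorphisms. A \emph{measure preserving system} (m.p.s.) is a Lebesgue probability space with a measure preserving action of one of these groups. For $\ZZ$-actions we write $(X,T)$ and $(X,\X,\mu,T)$. A t.d.s.\ is \emph{strictly ergodic} if it is minimal and has only one invariant probability measure. It is then a \emph{strictly ergodic model} of every m.p.s.\ measurably isomorphic to it.

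\medskip

A strictly ergodic t.d.s.\ has two maximal $k$-step pro-nilfactors. The measurable one, $Z_k$, comes from the work of Host and Kra \cite{HK05} and Ziegler \cite{Z} on multiple ergodic averages. The topological one, $W_k$, was studied in \cite{HKM,SY}. Following Gutman and Lian \cite{GL}, the system is called \emph{CF-Nil($k$)} when $Z_k$ and $W_k$ are isomorphic as m.p.s. It is \emph{CF-Nil($\infty$)} when this holds for every $k$.

\medskip

Given a t.d.s.\ $(X,T)$ and $d\ge1$, let $\ZZ^2$ act on $X^d$ by
\[
\sigma^{(m,n)}=T^{m+n}\times T^{m+2n}\times\dots\times T^{m+dn}.
\]
If $(X,T)$ is minimal, the orbit closure of $(x,\dots,x)$ does not depend on $x$ and is denoted by $N_d(X)$. Huang, Shao and Ye \cite{HSY} found models for which $N_d(X)$ is strictly ergodic, and so proved the case $\psi=1$ of Theorem \ref{thm-B} below. Ouyang and Wu \cite{OW} strengthened the model theorem as follows.

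\begin{Maintheorem}\label{thm-A}
Every ergodic m.p.s.\ $(X,\X,\mu,T)$ admits a strictly ergodic model $(\hat X,\hat T)$ for which $(N_d(\hat X),\sigma)$ is CF-Nil($\infty$) for all $d\ge1$.
\end{Maintheorem}

From it they obtained their weighted convergence theorem.

\begin{Maintheorem}\label{thm-B}
Suppose that $(X,\X,\mu,T)$ is ergodic, $f_1,\dots,f_d\in L^\infty(\mu)$, and $\psi$ is a nilsequence on $\ZZ^2$. Then
\[
\lim_{N\to\infty}\frac1{N^2}\sum_{m,n=0}^{N-1}\psi(m,n)\prod_{j=1}^d f_j(T^{m+jn}x)
\]
exists for $\mu$-almost every $x$.
\end{Maintheorem}

We give short proofs of both theorems. In Theorem \ref{thm-B} our exceptional set does not depend on $\psi$.

\medskip

The argument of \cite{OW} rests on the Host--Kra structure theorem, Weiss's model theorem \cite{W}, the unique ergodicity theorem of \cite{HSY} and the description of the pro-nilfactors of $N_d(X)$ in \cite{LQ}. To these it adds a series of seminorm estimates on the Furstenberg self-joining and a $\ZZ^2$-version of the Wiener--Wintner theorem of \cite{HK09}. The closest method without models is that of Chu and Frantzikinakis \cite{CF} for related averages. It combines uniformity estimates, the structure theorem and equidistribution on nilmanifolds. We know of no earlier proof of Theorem \ref{thm-B} for general $d$ that avoids the structure theorem, even when $\psi=1$.

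\medskip

Our approach replaces nilsequences by multiple correlation sequences of commuting transformations. Each limit point of the averages is an integral against a joining. Conditioned on the $j$-th coordinate, this integral becomes $\int f_jg\,d\mu$, and the symmetries of the joining show that $g$ is a correlation sequence along almost every orbit of $T^{d!}$ (Lemma \ref{key}). Hence only such functions $g$ matter, and no inverse theorem is needed. For these functions the averages converge because correlation sequences have means, a fact with a short direct proof (Proposition \ref{mean}).

Beyond general measure theory, Theorem \ref{thm-B} uses only Birkhoff's theorem and Malcev's property \eqref{malcev} of lattices. Theorem \ref{thm-A} also uses the theorems of Glasner and Weiss and two classical properties of nilsystems, all stated in Section \ref{s2}.

\bigskip

\noindent{\bf Organization of the paper.} Section \ref{s2} lists the results we quote and proves two known facts about correlation sequences. Section \ref{s3} contains the joining lemma, followed by the proofs of Theorems \ref{thm-A} and \ref{thm-B}, which are independent of each other. The two further theorems of \cite{OW} are not reproved here, but see Remark \ref{remC}.

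\section{Preliminaries}\label{s2}

All functions and sequences are real-valued; the complex case of Theorem \ref{thm-B} follows by taking real and imaginary parts. Bounded functions are defined everywhere, and $\|\cdot\|_\infty$ is the supremum norm. All measures are probability measures. For a measure $\nu$ on $K$, we write $\nu_\Delta$ for its image on the diagonal of $K^k$.

\subsection{Topological dynamics and models}

A bounded sequence on $\ZZ^2$ {\bf has a mean} if its averages converge along every sequence of squares whose sides tend to infinity. Interlacing two such sequences shows that the limit does not depend on the squares.

\begin{lem}\label{ue}
Let $x$ be a point of a t.d.s.\ with $\ZZ^2$-action $\tau$. If $v\mapsto\Phi(\tau^vx)$ has a mean for every continuous $\Phi$, then the orbit closure of $x$ is uniquely ergodic.
\end{lem}

\begin{proof}
The averages of $\Phi\circ\tau^v$ over $[0,N)^2$ converge to the mean uniformly on the orbit, hence on its closure. So every invariant measure on the closure gives $\Phi$ the same integral.
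\end{proof}

The next two results are used only for Theorem \ref{thm-A}.

\begin{thm}[Glasner \cite{Gl}]\label{glasner}
If $(X,T)$ is minimal, then so is $(N_d(X),\sigma)$.
\end{thm}

\begin{thm}[Weiss {\cite[Theorem 2]{W}}]\label{weiss}
Let $\theta$ be a measurable factor map from an ergodic m.p.s.\ $(X,\X,\mu,T)$ to a strictly ergodic t.d.s.\ $(W,T)$. Then $X$ has a strictly ergodic model in which $\theta$ agrees almost everywhere with a topological factor map onto $W$.
\end{thm}

\subsection{Nilsystems and nilsequences}\label{nil}

Let $G$ be a nilpotent Lie group, with lower central series $G_0=G_1=G$ and $G_{j+1}=[G_j,G]$ for $j\ge1$. Let $\Gamma$ be a discrete cocompact subgroup. By a theorem of Malcev (see \cite[Section 4.1]{BHK} for groups that need not be connected), there are compact sets $C_j\subset G_j$ with
\begin{equation}\label{malcev}
G_j=C_j\,(G_j\cap\Gamma).
\end{equation}
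A homomorphism $v\mapsto S^v$ from $\ZZ^2$ to $G$ acts on $Y=G/\Gamma$ by translations. We call $(Y,S)$ a {\bf nilsystem}, and say that it is {\bf $k$-step} if $G_{k+1}=\{e\}$. A {\bf nilsequence} is a uniform limit of sequences $v\mapsto F(S^vy)$, where $(Y,S)$ is a nilsystem, $y\in Y$ and $F\in C(Y)$. The steps need not be bounded.

For Theorem \ref{thm-A} we recall two facts \cite{AGH,L1,L2}. Nilsystems are distal. For a nilsystem, minimality, unique ergodicity and ergodicity of the Haar measure are equivalent.

An inverse limit of minimal $k$-step nilsystems is a {\bf $k$-step pro-nilsystem}. The factors $Z_k$ and $W_k$ of a strictly ergodic system are its largest measurable and largest topological factors of this form.\footnote{The structure theorems identify $Z_k$ with the Host--Kra factor and $W_k$ with the quotient by the regionally proximal relation of order $k$; see \cite[Section 2]{OW}. These descriptions play no part in our proofs.} Since $W_k$ is also a measurable factor of this form, it is a factor of $Z_k$. Consequently, \emph{a strictly ergodic system is CF-Nil($\infty$) if every measurable factor map from it to a minimal nilsystem agrees almost everywhere with a topological factor map}. Indeed, the maps to $k$-step nilsystems which generate $Z_k$ then factor through $W_k$.

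\subsection{Correlation sequences}

\begin{de}
A {\bf correlation sequence} of length $k$ on $\ZZ^r$ is a sequence
\begin{equation}\label{corr}
c(v)=\int_K\prod_{i=1}^kF_i(R_i^vz)\,d\nu(z),\qquad v\in\ZZ^r.
\end{equation}
Here $K$ is a compact metric space, $F_i\in C(K)$, and $R_1,\dots,R_k$ are commuting $\ZZ^r$-actions by homeomorphisms which preserve the measure $\nu$.
\end{de}

Correlation sequences form an algebra: use product spaces for products, and disjoint unions for sums after padding with factors $F_i=1$. If $L:\ZZ^s\to\ZZ^r$ is affine, then $c\circ L$ is again a correlation sequence.

The following is a weak form of the norm convergence theorem of Tao \cite{Tao} and Austin \cite{Au}. We prove it by Austin's method of extensions (see also \cite{dlR}). Since we need only this weak form, one almost optimal extension suffices. Almost closest points are used in a similar way in \cite{Fr}.

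\begin{prop}\label{mean}
Every correlation sequence on $\ZZ^2$ has a mean.
\end{prop}

\begin{proof}
We use induction on the length $k$. For $k=1$ the sequence is constant. Let $k\ge2$, and assume that $\|F_i\|_\infty\le1$ in \eqref{corr}.

An \emph{extension} of $K$ is a system $(K',\nu',R_1',\dots,R_k')$ of the same kind, with a continuous map $K'\to K$ that sends $\nu'$ to $\nu$ and intertwines $R_i'$ with $R_i$. We regard functions on $K$ as functions on $K'$, which does not change $c$. Let $\A(K')$ be the linear span of the products $\phi_2\cdots\phi_k$ with
\[
\phi_i\in C(K'),\qquad \phi_i\circ (R_1')^v=\phi_i\circ (R_i')^v\quad\text{for all }v.
\]
Let $\delta$ be the infimum of $\|F_1-P\|_2$ over all extensions $K'$ and all $P\in\A(K')$, and fix $\ep>0$. After replacing $K$ by an extension, we have some $P\in\A(K)$ with $\|F_1-P\|_2^2\le\delta^2+\ep^2$. In every further extension $K'$,
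\begin{equation}\label{orth}
|\langle F_1-P,\phi\rangle|\le\ep\qquad\text{for all }\phi\in\A(K')\text{ with }\|\phi\|_2\le1.
\end{equation}
Indeed, if $t$ is this inner product, then $\delta^2\le\|F_1-P-t\phi\|_2^2\le\delta^2+\ep^2-t^2$.

Write $c=c'+c''$ according to $F_1=P+(F_1-P)$. The sequence $c'$ is a finite sum of sequences $\int\prod_{i=2}^k(\phi_iF_i)\circ R_i^v\,d\nu$. It therefore has a mean, by induction.

To treat $c''$, consider on $K^k$ the actions
\[
R_1'=R_1\times R_2\times\dots\times R_k,\qquad R_i'=R_i\times\dots\times R_i\quad(i\ge2).
\]
Fix a sequence of squares with sides tending to infinity. Each limit point of the averages of $c''$ equals
\begin{equation}\label{limitpoint}
\int (F_1-P)(z_1)\,F_2(z_2)\cdots F_k(z_k)\,d\nu',
\end{equation}
where $\nu'$ is a weak$^*$ limit point of the averages of $(R_1')^v_*\nu_\Delta$. The measure $\nu'$ is invariant under all the $R_i'$, and the first coordinate makes $(K^k,\nu')$ an extension of $K$. The actions $R_1'$ and $R_i'$ agree on the $i$-th coordinate, so $F_2(z_2)\cdots F_k(z_k)$ lies in $\A(K^k)$. By \eqref{orth}, the integral \eqref{limitpoint} is at most $\ep$ in absolute value. Hence the upper and lower limits of the averages of $c$ differ by at most $2\ep$.
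\end{proof}

\subsection{Nilsequences as limits of correlation sequences}

Let $Y=G/\Gamma$, and choose $k\ge1$ with $G_k=\{e\}$. Let $V$ be the set of subsets of $[k]=\{1,\dots,k\}$. For $\alpha\in V$ and $g\in G_{|\alpha|}$, let $g^{[\alpha]}\in G^V$ have entry $g$ at each $\omega\supset\alpha$ and entry $e$ elsewhere. Denote by $H$ the group generated by these elements and by $Q$ its image in $Y^V$. The next lemma is standard \cite{HK05,GT}, and we include its proof.

\begin{lem}\label{cube}
The set $Q$ is compact, and its points are separated by the coordinates $\omega\ne[k]$.
\end{lem}

\begin{proof}
List $V$ as $\alpha_1,\dots,\alpha_{2^k}$ by nondecreasing cardinality, and let $H_t$ be generated by the elements $g^{[\alpha_u]}$ with $u\ge t$. We have
\[
[g^{[\alpha]},h^{[\beta]}]=[g,h]^{[\alpha\cup\beta]},\qquad [G_{|\alpha|},G_{|\beta|}]\subset G_{|\alpha\cup\beta|}.
\]
So each $g^{[\alpha_t]}$ normalizes $H_{t+1}$, and $H_t=G_{|\alpha_t|}^{[\alpha_t]}H_{t+1}$. With \eqref{malcev} this gives $H_t\Gamma^V=C_{|\alpha_t|}^{[\alpha_t]}H_{t+1}\Gamma^V$. Downward induction on $t$ shows that $Q$ is compact.

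Suppose that the images of $h,h'\in H$ agree at all $\omega\ne[k]$, and write $h^{-1}h'=g_1^{[\alpha_1]}\cdots g_{2^k}^{[\alpha_{2^k}]}$. The entry at $\alpha_t$ is a product of some of $g_1,\dots,g_{t-1}$, followed by $g_t$. By induction, $g_t\in\Gamma$ for all $t<2^k$. Since $g_{2^k}\in G_k=\{e\}$, we get $h^{-1}h'\in\Gamma^V$.
\end{proof}

The next approximation, and its use in weighted convergence problems, are due to Frantzikinakis \cite[Proposition 2.4]{Fr}; see \cite{FH} for several variables. We adapt his argument, with cubes in place of progressions.

\begin{prop}\label{approx}
Every nilsequence is a uniform limit of correlation sequences.
\end{prop}

\begin{proof}
It suffices to treat $\psi(v)=F(S^vy)$. For $i\in[k]$, let $R_i^v$ be the translation of $Q$ by $(S^v)^{[\varnothing]}(S^{-v})^{[\{i\}]}\in H$. It applies $S^v$ to the coordinates $\omega\not\ni i$ and fixes the others. These actions commute and preserve the nonempty compact set $K=\{z\in Q:z_{[k]}=y\}$. So they have a common invariant measure $\nu$ on $K$.

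Fix $\ep>0$. By Lemma \ref{cube} and the Stone--Weierstrass theorem, the function $z\mapsto F(z_{[k]})$ on $Q$ is uniformly within $\ep$ of a finite sum $\sum_s\prod_{i=1}^kF_{s,i}$, where $F_{s,i}\in C(Q)$ depends only on the coordinates $\omega\not\ni i$. For $z\in K$, evaluation at $(S^v)^{[\varnothing]}z$ gives
\[
\Big|\psi(v)-\sum_s\prod_{i=1}^kF_{s,i}(R_i^vz)\Big|\le\ep\qquad\text{for all }v\in\ZZ^2.
\]
Now integrate with respect to $\nu$.
\end{proof}

Consider the sequences $a$ on $\ZZ^2$ for which there is $q\ge1$ such that $v\mapsto a(qv+b)$ is a correlation sequence for every $b\in\ZZ^2$. Let $\M$ be their uniform closure.

\begin{cor}\label{M}
The set $\M$ is an algebra containing the nilsequences, and each of its elements has a mean.
\end{cor}

\begin{proof}
It is an algebra because $q$ may be replaced by any multiple. It contains the nilsequences by Proposition \ref{approx}. For the last claim, apply Proposition \ref{mean} on each coset of $q\ZZ^2$ and pass to uniform limits.
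\end{proof}

\section{Proofs of Theorems A and B}\label{s3}

Fix an ergodic m.p.s.\ $(X,\X,\mu,T)$. For a bounded sequence $c$ on $\ZZ^2$, bounded measurable functions $f_1,\dots,f_d$ and $\x=(x_1,\dots,x_d)\in X^d$, put
\[
A_N(c;f_1,\dots,f_d)(\x)=\frac1{N^2}\sum_{m,n=0}^{N-1}c(m,n)\prod_{j=1}^df_j(T^{m+jn}x_j).
\]

\begin{de}
A bounded measurable function $g$ on $X$ is {\bf structured} if there is $q\ge1$ such that $n\mapsto g(T^{qn}x)$ is a correlation sequence on $\ZZ$ for almost every $x$.
\end{de}

The structured functions form a $T$-invariant vector space $\D$. They play the role that dual functions have in the theory of Host and Kra \cite{HK05,HK09}. Let $\Pi$ be the orthogonal projection of $L^2(\mu)$ onto the closure of $\D$.

For $g\in\D$ we have $g(T^{(qm+a)+j(qn+b)}x)=g(T^{q(m+jn)}T^{a+jb}x)$. Hence, for almost every $x$,
\begin{equation}\label{inM}
\big(g(T^{m+jn}x)\big)_{(m,n)\in\ZZ^2}\in\M\qquad\text{for all }j\ge1.
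\end{equation}

Both theorems come from the following lemma.

\begin{lem}\label{key}
Let $f_1,\dots,f_d$ be bounded and measurable. There is a set $X_0$ of full measure such that for all $\x\in X_0^d$, all $1\le j\le d$ and every correlation sequence $c$ on $\ZZ^2$,
\[
\limsup_{N\to\infty}|A_N(c;f_1,\dots,f_d)(\x)|\le C_c\,\|\Pi f_j\|_2\prod_{i\ne j}\|f_i\|_\infty,
\]
where $C_c=\prod_l\|F_l\|_\infty$ in the notation of \eqref{corr}.
\end{lem}

\begin{proof}
We show that every limit point of the averages equals $\int f_jg\,d\mu$ for some $g\in\D$ with $\|g\|_\infty\le C_c\prod_{i\ne j}\|f_i\|_\infty$. This suffices, since $\int f_jg\,d\mu=\int\Pi f_j\cdot g\,d\mu$.

Structured functions on a factor lift to structured functions on $X$. So we may pass to a shift space by the map $x\mapsto(f_i(T^nx))_{i,n}$, and assume that $(X,T)$ is a t.d.s.\ and that the $f_i$ are continuous. Let $X_0$ be the set of generic points of $\mu$, which has full measure by Birkhoff's theorem.

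\medskip
\noindent{\bf Step 1: The joining.}
Write the points of $\Omega=X^d\times K^k$ as $(\xi_1,\dots,\xi_d,z_1,\dots,z_k)$, and put
\[
\tau^v=\sigma^v\times R_1^v\times\dots\times R_k^v,\qquad
\Phi=\prod_{i\ne j}f_i(\xi_i)\prod_{l=1}^kF_l(z_l).
\]
Then the $N$-th average is $\int f_j(\xi_j)\Phi\,d\lambda_N$, where
\[
\lambda_N=\frac1{N^2}\sum_{v\in[0,N)^2}\tau^v_*(\delta_{\x}\times\nu_\Delta).
\]
A given limit point therefore equals $\int f_j(\xi_j)\Phi\,d\lambda$ for some weak$^*$ limit point $\lambda$ of $(\lambda_N)$. The measure $\lambda$ is $\tau$-invariant. Like each $\lambda_N$, it is also invariant under
\[
D_l=\mathrm{id}_{X^d}\times R_l^{(1,0)}\times\dots\times R_l^{(1,0)},\qquad 1\le l\le k.
\]

The $\xi_j$-marginal of $\lambda$ is $\mu$. Indeed, for $\phi\in C(X)$ the sums $s(t)=\sum_{u=0}^{t-1}\phi(T^ux_j)$ equal $t\int\phi\,d\mu+o(t)$. Hence, uniformly in $0\le n<N$,
\[
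\sum_{m=0}^{N-1}\phi(T^{m+jn}x_j)=s(N+jn)-s(jn)=N\int\phi\,d\mu+o(N).
\]

\medskip
\noindent{\bf Step 2: Conditioning on $\xi_j$.}
Disintegrate $\lambda=\int\lambda^x\,d\mu(x)$ over $\xi_j$, and set $g(x)=\int\Phi\,d\lambda^x$. The limit point is $\int f_jg\,d\mu$, and $g$ satisfies the required bound. It remains to see that $g$ is structured.

The map $U=\tau^{(-j,1)}$ acts on $\xi_i$ as $T^{i-j}$. Thus $U,D_1,\dots,D_k$ commute, preserve $\lambda$ and fix $\xi_j$. By uniqueness of the disintegration, for almost every $x$ they preserve $\lambda^x$, and $\tau^{(n,0)}_*\lambda^x=\lambda^{T^nx}$ for all $n$. Take $q=d!$, and regard $f_i(\xi_i)$ and $F_l(z_l)$ as functions $\tilde f_i$ and $\tilde F_l$ on $\Omega$. For such $x$,
\begin{align*}
g(T^{qn}x)&=\int\prod_{i\ne j}f_i(T^{qn}\xi_i)\prod_{l=1}^kF_l(R_l^{(qn,0)}z_l)\,d\lambda^x\\
&=\int\prod_{i\ne j}\tilde f_i\circ\big(U^{q/(i-j)}\big)^n\,\prod_{l=1}^k\tilde F_l\circ(D_l^q)^n\,d\lambda^x.
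\end{align*}
This is a correlation sequence on $(\Omega,\lambda^x)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-A}}

As in \cite{HSY,GL,OW}, the model is obtained from Weiss's theorem. We apply it over the factor generated by $\D$ rather than over a pro-nilfactor.

\begin{proof}[Proof of Theorem \ref{thm-A}]
Below, $d\ge1$ is arbitrary and $(Y,S)$ is an arbitrary nilsystem, possibly a single point. Products such as $X^d\times Y$ carry the action $\sigma\times S$.

\medskip
\noindent{\bf Step 1: The model.}
Choose an $L^2$-dense sequence $(g_t)$ in $\D$. The map $\theta(x)=(g_t(T^nx))_{t,n}$ sends $X$ to a countable product of compact intervals and intertwines $T$ with the shift, which we also denote by $T$. Let $W$ be the support of $\theta_*\mu$.

Call $w\in W$ \emph{good} if $(\phi(T^{m+jn}w))_{m,n}\in\M$ for all $\phi\in C(W)$ and $j\ge1$. By the Stone--Weierstrass theorem it is enough to check this for the coordinate functions. So almost every $w$ is good, by \eqref{inM}.

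If $w_1,\dots,w_d$ are good and $y\in Y$, then every continuous function on $W^d\times Y$, read along the orbit of $(w_1,\dots,w_d,y)$, gives an element of $\M$. This follows from Corollary \ref{M} for tensor products, and by uniform approximation in general. By Lemma \ref{ue},
\begin{equation}\label{ueW}
\text{the orbit closure of $(w_1,\dots,w_d,y)$ is uniquely ergodic.}
\end{equation}
By ergodicity some good point has a dense orbit in $W$. Taking $d=1$ and $Y$ trivial, we see that $(W,T)$ is uniquely ergodic. Its measure has full support, so it is also minimal. By Theorem \ref{weiss} we may now assume that $(X,T)$ is strictly ergodic and that $\theta:X\to W$ is a topological factor map. This is our model.

\medskip
\noindent{\bf Step 2: Strict ergodicity of $N_d(X)$.}
Let $\rho$ be an invariant measure on $X^d\times Y$. Its first $d$ marginals are $T$-invariant, so they equal $\mu$. For bounded Borel functions $f_j$ and $F\in C(Y)$, put $\psi_y(v)=F(S^vy)$. By invariance,
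\[
\int f_1\otimes\dots\otimes f_d\otimes F\,d\rho=\int A_N(\psi_y;f_1,\dots,f_d)(\x)\,d\rho(\x,y).
\]
Suppose that $\E(f_j|W)=0$ for some $j$. Then $f_j$ is orthogonal to every $g_t$, so $\Pi f_j=0$. By Lemma \ref{key} and Proposition \ref{approx}, the integrand on the right tends to $0$ almost everywhere, and so the left side vanishes. It follows that in general each $f_j$ may be replaced by $\E(f_j|W)\circ\theta$ on the left. Thus $\rho$ is determined by its image on $W^d\times Y$. Together with \eqref{ueW}, this shows that
\begin{equation}\label{ueX}
\begin{gathered}
\text{the orbit closure of $(\x,y)$ is uniquely ergodic}\\
\text{whenever $\theta(x_1),\dots,\theta(x_d)$ are good.}
\end{gathered}
\end{equation}
Taking $Y$ trivial and $\x$ on the diagonal, we find that $N_d(X)$ has a unique invariant measure $\lambda$. It is minimal by Theorem \ref{glasner}.

\medskip
\noindent{\bf Step 3: Continuity of nilfactors.}
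Let $p:N_d(X)\to Y$ be a measurable factor map to a minimal nilsystem. Let $\rho=(\mathrm{id},p)_*\lambda$, and let $M\subset N_d(X)\times Y$ be its support. Since $\rho$ is ergodic, almost every point has a dense orbit in $M$. Almost every point also satisfies the hypothesis of \eqref{ueX}. Hence $\rho$ is the only invariant measure on $M$.

We finish with the familiar argument that an isomorphic extension is proximal (cf.\ \cite{DG}). Let $(\x,y),(\x,y')\in M$, and take an invariant measure on the orbit closure of $(\x,y,y')$. Both of its projections to $M$ equal $\rho$, so it is carried by the points of the form $(\x',p(\x'),p(\x'))$. Thus the orbit closure of $(y,y')$ meets the diagonal, and $y=y'$ by distality.

The compact invariant set $M$ projects onto the minimal systems $N_d(X)$ and $Y$, and the first projection is injective. So $M$ is the graph of a topological factor map. This map agrees with $p$ almost everywhere because $\rho(M)=1$. By the criterion in Section \ref{nil}, $N_d(X)$ is CF-Nil($\infty$).
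\end{proof}

\subsection{Proof of Theorem \ref{thm-B}}

Theorem \ref{thm-B} is the case $x_1=\dots=x_d$ of the following statement.

\begin{thm}
Let $(X,\X,\mu,T)$ be ergodic and let $f_1,\dots,f_d$ be bounded and measurable. There is a set $X_1$ of full measure such that $A_N(\psi;f_1,\dots,f_d)(\x)$ converges for all $\x\in X_1^d$ and all nilsequences $\psi$.
\end{thm}

\begin{proof}
By Proposition \ref{approx}, it suffices to prove this with correlation sequences $c$ in place of nilsequences. We use induction on the number of indices $j$ with $f_j\notin\D$. If there are none, the assertion follows from \eqref{inM} and Corollary \ref{M}.

Otherwise, take such a $j$ and choose $g_t\in\D$ with $g_t\to\Pi f_j$ in $L^2(\mu)$. Split the average according to $f_j=g_t+(f_j-g_t)$. The induction hypothesis applies to the first part and Lemma \ref{key} to the second. Let $X_1$ be the intersection of the countably many sets of full measure that they provide, none of which depends on $c$. We have $\Pi(f_j-g_t)=\Pi f_j-g_t$. Hence, for $\x\in X_1^d$, the upper and lower limits of $A_N(c;f_1,\dots,f_d)(\x)$ differ by at most
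\[
2C_c\,\|\Pi f_j-g_t\|_2\prod_{i\ne j}\|f_i\|_\infty .
\]
This tends to $0$ as $t\to\infty$.
\end{proof}

\begin{rem}\label{remC}
In the October 2025 version of \cite{OW}, Theorem \ref{thm-B} is applied to the averages
\[
\frac1{N^2}\sum_{m,n=1}^N g(S^{p(m,n)}x)\prod_{j=1}^df_j(T^{m+jn}x),
\]
where the transformations $S$ and $T$ need not commute. Theorem C there asserts convergence in $L^2$ for $d\ge2$ and every non-linear $p\in\ZZ[m,n]$. A further hypothesis on $p$ is needed, as a standard Bernoulli construction (cf.\ \cite{FLW}) shows.

Let $T$ be the shift on $\{\pm1\}^{\ZZ}$ with the uniform measure, and let $f_1(x)=x_0$ and $f_2=\dots=f_d=1$. Put $\ep_u=(-1)^i$ for $i!\le u<(i+1)!$. Choose a permutation $\pi$ of $\ZZ$ and signs $\eta_t$ with $\pi(u^2)=u$ and $\eta_{u^2}=\ep_u$ for $u\ge1$. Define $(Jx)_t=\eta_tx_{\pi(t)}$, $S=J^{-1}TJ$ and $g=f_1\circ J$. For $p=(m+n)^2$ the averages equal $N^{-2}\sum_{m,n=1}^N\ep_{m+n}$, which diverges. Theorems \ref{thm-A} and \ref{thm-B} are not affected.
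\end{rem}

\begin{thebibliography}{99}

\bibitem{AGH} L. Auslander, L. Green and F. Hahn, {\it Flows on homogeneous spaces}, Ann. of Math. Studies 53, Princeton University Press, 1963.

\bibitem{Au} T. Austin, {\it On the norm convergence of non-conventional ergodic averages}, Ergodic Theory Dynam. Systems {\bf 30} (2010), 321--338.

\bibitem{BHK} V. Bergelson, B. Host and B. Kra, {\it Multiple recurrence and nilsequences}, Invent. Math. {\bf 160} (2005), 261--303.

\bibitem{CF} Q. Chu and N. Frantzikinakis, {\it Pointwise convergence for cubic and polynomial multiple ergodic averages of non-commuting transformations}, Ergodic Theory Dynam. Systems {\bf 32} (2012), 877--897.

\bibitem{dlR} T. de la Rue, {\it Notes on Austin's multiple ergodic theorem}, arXiv:0907.0538.

\bibitem{DG} T. Downarowicz and E. Glasner, {\it Isomorphic extensions and applications}, Topol. Methods Nonlinear Anal. {\bf 48} (2016), 321--338.

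\bibitem{Fr} N. Frantzikinakis, {\it Multiple correlation sequences and nilsequences}, Invent. Math. {\bf 202} (2015), 875--892.

\bibitem{FH} N. Frantzikinakis and B. Host, {\it Weighted multiple ergodic averages and correlation sequences}, Ergodic Theory Dynam. Systems {\bf 38} (2018), 81--142.

\bibitem{FLW} N. Frantzikinakis, E. Lesigne and M. Wierdl, {\it Random sequences and pointwise convergence of multiple ergodic averages}, Indiana Univ. Math. J. {\bf 61} (2012), 585--617.

\bibitem{Gl} E. Glasner, {\it Topological ergodic decompositions and applications to products of powers of a minimal transformation}, J. Anal. Math. {\bf 64} (1994), 241--262.

\bibitem{GT} B. Green and T. Tao, {\it Linear equations in primes}, Ann. of Math. (2) {\bf 171} (2010), 1753--1850.

\bibitem{GL} Y. Gutman and Z. Lian, {\it Maximal pronilfactors and a topological Wiener--Wintner theorem}, Israel J. Math. {\bf 251} (2022), 495--526.

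\bibitem{HK05} B. Host and B. Kra, {\it Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. (2) {\bf 161} (2005), 397--488.

\bibitem{HK09} B. Host and B. Kra, {\it Uniformity seminorms on $\ell^\infty$ and applications}, J. Anal. Math. {\bf 108} (2009), 219--276.

\bibitem{HKM} B. Host, B. Kra and A. Maass, {\it Nilsequences and a structure theorem for topological dynamical systems}, Adv. Math. {\bf 224} (2010), 103--129.

\bibitem{HSY} W. Huang, S. Shao and X. Ye, {\it Pointwise convergence of multiple ergodic averages and strictly ergodic models}, J. Anal. Math. {\bf 139} (2019), 265--305.

\bibitem{L1} A. Leibman, {\it Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold}, Ergodic Theory Dynam. Systems {\bf 25} (2005), 201--213.

\bibitem{L2} A. Leibman, {\it Pointwise convergence of ergodic averages for polynomial actions of $\ZZ^d$ by translations on a nilmanifold}, Ergodic Theory Dynam. Systems {\bf 25} (2005), 215--225.

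\bibitem{LQ} Z. Lian and J. Qiu, {\it Pro-nilfactors of the space of arithmetic progressions in topological dynamical systems}, J. Dynam. Differential Equations {\bf 36} (2024), 2627--2644.

\bibitem{OW} K. Ouyang and Q. Wu, {\it CF-Nil systems and convergence of two-dimensional ergodic averages}, arXiv:2510.17267.

\bibitem{SY} S. Shao and X. Ye, {\it Regionally proximal relation of order $d$ is an equivalence one for minimal systems and a combinatorial consequence}, Adv. Math. {\bf 231} (2012), 1786--1817.

\bibitem{Tao} T. Tao, {\it Norm convergence of multiple ergodic averages for commuting transformations}, Ergodic Theory Dynam. Systems {\bf 28} (2008), 657--688.

\bibitem{W} B. Weiss, {\it Strictly ergodic models for dynamical systems}, Bull. Amer. Math. Soc. (N.S.) {\bf 13} (1985), 143--146.

\bibitem{Z} T. Ziegler, {\it Universal characteristic factors and Furstenberg averages}, J. Amer. Math. Soc. {\bf 20} (2007), 53--97.

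\end{thebibliography}

\end{document}
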